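\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}

\usepackage{bbm,bm,amsmath,amssymb,hyperref}

\def\ave#1{\langle #1 \rangle}
\def\cL{{\cal L}}
\def\cK{{\cal K}}
\def\cE{{\cal E}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\dd{{\rm d}}
\def\sx{\sigma^{\rm x}}
\def\sy{\sigma^{\rm y}}
\def\sz{\sigma^{\rm z}}
\def\LL{\Lambda_{\rm L}}
\def\LR{\Lambda_{\rm R}}
\def\ts{\mathsf{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Exact large-deviation statistics of a driven XX chain with arbitrary dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the current statistics of a boundary-driven XX spin chain with bulk dephasing of any strength $\gamma$. At every length $n$ all cumulants follow from a Baxter-type equation, which is an explicit triangular recursion for orders below $n$. We also prove that the cumulant generating function keeps the Levitov-Lesovik form, with a positive density of transmission eigenvalues, even though dephasing makes the problem interacting. Together these results give the generating function in the thermodynamic limit, uniformly in $\gamma$, as one explicit formula involving complete elliptic integrals. It describes the entire crossover from ballistic to diffusive transport. For $n\gamma\to\infty$ it becomes the conjectured exclusion-process result. For finite $n\gamma$ the current stays bounded by $4/\pi$, and dephasing raises the rate function at this bound by exactly $n\gamma$.
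\end{abstract}

\maketitle

The mean current says little about a driven system. Much more is contained in the probabilities of rare values of the current, which are the subject of large deviation (LD) theory~\cite{Touchette}. Two classes of conductors are well understood. Coherent free fermions obey the Levitov-Lesovik formula~\cite{Levitov}, and classical diffusive systems such as the symmetric simple exclusion process (SSEP) are described by the additivity principle~\cite{DDR,BD}. A quantum wire with decoherence lies between these classes, and one would like a model in which the passage from one to the other can be followed exactly.

The natural candidate is the XX chain driven by Lindblad operators at its ends. \v Znidari\v c~\cite{Z14a} studied it without bulk noise. He wrote the cumulant generating function as a sum over the roots of a polynomial, obtained the first six cumulants, and found that the current is bounded by $4/\pi$ in the thermodynamic limit (TDL). The limiting function itself was evaluated numerically; see also Ref.~\cite{Carollo18}. Bulk dephasing makes the chain diffusive~\cite{Z10}, and the Liouvillian is then no longer quadratic. For this case Ref.~\cite{Z14b} gave the second cumulant and numerical evidence that the TDL at fixed dephasing is that of the SSEP. This prediction is supported by fluctuating hydrodynamics~\cite{Carollo17} and by a strong-noise reduction to the quantum SSEP~\cite{Costa}, whose current statistics is analyzed in Refs.~\cite{Costa,Albert}. On the exact side, Medvedyeva, Essler and Prosen~\cite{MEP} mapped dephasing to an imaginary Hubbard interaction. They remarked that the driven chain is a Hubbard model with boundary fields, which has a Bethe ansatz~\cite{Li}. Ishiyama, Fujimoto and Sasamoto~\cite{IFS} recently used the same mapping to find the exact counting statistics of an infinite chain without reservoirs, started from a density step. To our knowledge, exact results for the stationary current of the driven dephasing chain have so far stopped at the second cumulant.

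Here we solve this stationary problem. We obtain a Levitov-Lesovik representation valid at any dephasing, Eq.~(\ref{eq:LY}); all cumulants at any length, Eqs.~(\ref{eq:bax})--(\ref{eq:lm}); and the whole generating function in the TDL, Eqs.~(\ref{eq:xi})--(\ref{eq:TDL}). The proofs are in the Appendix.

{\em Large deviation formalism.--} We use the Lindblad equation with the normalization of Refs.~\cite{Z14a,Z14b}. Suppose that a jump $L_j$ changes the number $N_t$ of transferred particles by $d_j$. Then $\ave{\ee^{sN_t}}=\tr(\ee^{t\cL_s}\rho_0)$, where
\begin{equation}
\cL_s\rho=\ii[\rho,H]+\sum_j\left(2\ee^{sd_j}L_j\rho L_j^\dagger-L_j^\dagger L_j\rho-\rho L_j^\dagger L_j\right)
\end{equation}
is the tilted Liouvillian. For an initial state $\rho_0$ of full rank, the cumulant generating function $\lambda(s)=\lim_{t\to\infty}t^{-1}\ln\ave{\ee^{sN_t}}$ is the largest real part in the spectrum of $\cL_s$. Its derivatives at $s=0$ are the current cumulants $J_r$. We shall see that $\lambda(s)$ is analytic, so that $P(N_t/t\approx J)\sim\ee^{-t\Phi(J)}$ with the LD function $\Phi(J)=\sup_s\{Js-\lambda(s)\}$. The limit $t\to\infty$ is always taken before the TDL.

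{\em XX chain with dephasing.--} The chain has $n\ge2$ sites and $H=\sum_{x=1}^{n-1}(\sx_x\sx_{x+1}+\sy_x\sy_{x+1})$. The left bath acts through $\sqrt{\Gamma(1\pm\mu)}\,\sigma_1^\pm$ and the right bath through $\sqrt{\Gamma(1\mp\mu)}\,\sigma_n^\pm$. Every site has a dephasing operator $\sqrt{\gamma/2}\,\sz_x$. Here $\Gamma>0$, $0\le\mu\le1$ and $\gamma\ge0$, and the model of Ref.~\cite{Z14a} is the case $\gamma=0$. We count at the right end, so $d_j=\mp1$ for $\sigma_n^\pm$ and $d_j=0$ otherwise. Throughout we use
\begin{equation}
\epsilon=\Gamma+\frac1\Gamma,\qquad \omega=\left(\cosh\frac s2+\mu\sinh\frac s2\right)^2-1>-1,\qquad \overline{f(y)}=\frac1{2\pi}\int_{-\pi}^\pi f(2\cos k)\,\dd k .
\end{equation}

On the operators that commute with the magnetization, $\cL_s$ is equivalent to $2M-4\Gamma$, where $M$ is a half-filled Hubbard chain,
\begin{equation}
M=\sum_{x=1}^{n-1}\left(f_x^\dagger f_{x+1}-f_{x+1}^\dagger f_x\right)-2\gamma\sum_{x=1}^n n_{x\uparrow}n_{x\downarrow}+\Gamma\left(f_1^\dagger\LL f_1+f_n^\dagger\LR f_n\right).
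\label{eq:M}
\end{equation}
Here $f_x=(f_{x\uparrow},f_{x\downarrow})^{\rm T}$, and the boundary fields are
\begin{equation}
\LL=\begin{pmatrix}\mu&1+\mu\\1-\mu&-\mu\end{pmatrix},\qquad
\LR=\begin{pmatrix}-\mu&(1-\mu)\ee^{-s}\\(1+\mu)\ee^{s}&\mu\end{pmatrix}.
\end{equation}
They are traceless and square to one, and $\tr\LL\LR=2+4\omega$. Spin rotation symmetry then implies that the spectrum depends on $s$ and $\mu$ only through $\omega$, as it does for the SSEP~\cite{DDR} and on the infinite line~\cite{IFS}. In particular, the fluctuation relation of Ref.~\cite{Z14a} holds for all $\gamma$. We write $\lambda=\sum_{m\ge1}\ell_m\omega^m$ near $\omega=0$, so that $J_r$ is a linear combination of $\ell_1,\ldots,\ell_r$.

{\em Transmission eigenvalues.--} Our first result is that for every $n$, $\Gamma$ and $\gamma$ there is a finite positive measure $\nu$ on $[0,1]$, independent of $\mu$ and $s$, such that
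\begin{equation}
\lambda(s)=\int_0^1\frac{\ln(1+\omega\tau)}{\tau}\,\nu(\dd\tau)\qquad\text{for all real } s.
\label{eq:LY}
\end{equation}
This is the Levitov-Lesovik formula with a density $\nu(\dd\tau)/\tau$ of transmission eigenvalues. For coherent free fermions such a form reflects the reality of the zeros of the generating function~\cite{AI}. Dephasing averages over many coherent evolutions, and an average of real-rooted polynomials need not be real-rooted. Here it is, because each dephasing event is a reflection in a single mode. This idea is borrowed from the work on stable polynomials for the SSEP~\cite{BBL} and on averaged characteristic polynomials~\cite{HPS}.

By Eq.~(\ref{eq:LY}), $\lambda$ is analytic for $\omega\in\mathbb C\setminus(-\infty,-1]$, and on compact subsets it is bounded by a multiple of $\ell_1=\nu([0,1])$, whatever the length. The cumulants therefore determine $\lambda(s)$ for all $s$, and they still do so in the TDL.

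{\em Current cumulants.--} Define
\begin{equation}
v=z+\frac1z,\qquad E=z-\frac1z,\qquad b(z)=\frac{1+\Gamma z}{1-\Gamma/z},\qquad X(z)=\frac{(-1)^{n+1}z^{2n+2}}{b(z)^2}.
\end{equation}
Apart from $z=\pm\ii$, the solutions of $X(z)=1$ form $n$ pairs $z_j^0,-1/z_j^0$. The Bethe roots $z_j$ are power series in $\omega$ that start at $z_j^0$, and $v_j,E_j$ are the corresponding values of $v,E$. Let
\begin{equation}
W(v)=\prod_{j=1}^n(v^2-v_j^2),\qquad a(v)=\frac{v+\gamma}{v}\,(v+\epsilon-\gamma)^2\,W(v+\gamma),
\label{eq:a}
\end{equation}
and let $\varphi=\sum_{m\ge1}\omega^m\varphi_m(v)$ be a formal series in which $\varphi_m$ is an odd polynomial of degree at most $2m-1$. Our second result is that the equations
\begin{gather}
a(v)\,\ee^{\varphi(v-\gamma)}+a(-v)\,\ee^{-\varphi(v+\gamma)}=(2+4\omega)\,v^{2n+2}+O(v^{2n}),
\label{eq:bax}\\
X(z_j)=\ee^{\varphi(v_j)},\qquad \lambda=-4\Gamma+2\sum_{j=1}^nE_j
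\label{eq:bethe}
\end{gather}
determine $\varphi$, the roots and $\lambda$ to all orders. Equation~(\ref{eq:bax}) is imposed at each order in $\omega$ as $v\to\infty$. At order $\omega^m$ it is a triangular linear system for the $m$ coefficients of $\varphi_m$, with diagonal entries $4D_1,\ldots,4D_m$, where
\begin{equation}
D_k=\epsilon+(n-k)\gamma .
\end{equation}
The equations are to be solved at generic $\Gamma$ and $\gamma$. The resulting $\ell_m$ are rational functions, which extend by continuity to all $\Gamma>0$ and $\gamma\ge0$.

For orders $m<n$ the Bethe roots drop out. One may then use in Eq.~(\ref{eq:bax}) the fixed function
\begin{equation}
W(v)\to\frac{z^{2n+2}}{v^2}\left(1-\frac{\Gamma^2}{z^2}\right)^2,\quad z=\frac{v+\sqrt{v^2-4}}2,\qquad\text{and}\qquad \ell_m=\overline{y\,\varphi_m(y)} .
\label{eq:lm}
\end{equation}
Thus every $J_r$ is, for all $n>r$, one rational function of $n$, $\Gamma$ and $\gamma$. The first two steps give
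\begin{equation}
\ell_1=\frac2{D_1},\qquad
\ell_2=\frac{(\epsilon-\gamma)^3+n\gamma^3+6\gamma(n+1+\Gamma^2)-3(3+\gamma^2)D_1+6\gamma D_1^2-4D_1^3}{6D_1^3D_2},
\label{eq:l12}
\end{equation}
with $J_1=\mu\ell_1$ and $J_2=\frac12(1+\mu^2)\ell_1+2\mu^2\ell_2$. These reproduce the known mean current~\cite{Z10}, the equilibrium value $J_2=1/D_1$, and the large-$n$ form $J_2\simeq(3-\mu^2)/(3\gamma n)$~\cite{Z14b}. At $\gamma=0$ they give $J_2=(\epsilon^2-3\mu^2)/\epsilon^3$~\cite{Z14a}. In that case the even function $W$ factors out of Eq.~(\ref{eq:bax}). This proves for every $r$ the observation of Ref.~\cite{Z14a} that, once $n>r$, the cumulant $J_r$ is independent of $n$ and invariant under $\Gamma\to1/\Gamma$.

{\em Large deviation function.--} In the TDL the length and the dephasing enter through $g=n\gamma$. We introduce a parameter $w$ and put
\begin{equation}
\eta_y=\sqrt{1+w^2y^2},\qquad \cK=\overline{1/\eta_y}=\frac2\pi{\rm K}(-4w^2),\qquad \cE=\overline{\eta_y}=\frac2\pi{\rm E}(-4w^2),
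\end{equation}
where ${\rm K}$ and ${\rm E}$ are the complete elliptic integrals as functions of the squared modulus. Define $\lambda_\infty(s;g)$ by $\omega=\sinh^2\xi$ and
\begin{align}
\xi&=\arsinh(\epsilon w)+g\,w\,\cK,
\label{eq:xi}\\
\lambda_\infty&=2\,\overline{|y|\ln\frac{\epsilon\,\eta_y+|y|\,\eta_\epsilon}{\epsilon+|y|}}+g\left(2\cK\cE-\cK^2-1\right).
\label{eq:linf}
\end{align}
For $\omega\ge0$ both $w$ and $\xi$ are real. For $-1<\omega<0$ both are imaginary, with $|w|<1/\epsilon$ and $|\xi|<\pi/2$. Our main result is that, for fixed $\Gamma$ and $\mu$ and any $s_0$,
\begin{equation}
\lim_{n\to\infty}\ \sup_{\gamma\ge0}\ \sup_{|s|\le s_0}\ (\epsilon+n\gamma)\,\big|\lambda(s)-\lambda_\infty(s;n\gamma)\big|=0 .
\label{eq:TDL}
\end{equation}
The factor $\epsilon+n\gamma$ compensates for the overall size of $\lambda$. For each cumulant the error, scaled in the same way, is $O(1/n)$ uniformly in $\gamma$. The formula covers three regimes.

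Without dephasing, $\epsilon w=\sqrt\omega$. The function computed numerically in Ref.~\cite{Z14a} is therefore
\begin{equation}
\lambda_\infty(s;0)=\frac4\pi\int_0^\pi\sin k\,\ln\frac{\sqrt{\epsilon^2+4\omega\sin^2k}+2\sqrt{1+\omega}\,\sin k}{\epsilon+2\sin k}\,\dd k .
\end{equation}

If $n\gamma\to\infty$, then $w\simeq\xi/g$ is small and
\begin{equation}
n\gamma\,\lambda(s)\to2\arsinh^2\!\sqrt\omega=\int_0^1\frac{\ln(1+\omega\tau)}{\tau\sqrt{1-\tau}}\,\dd\tau .
\end{equation}
This is the SSEP formula predicted in Refs.~\cite{Z14b,Carollo17,Costa}, and the transmission eigenvalues follow Dorokhov's bimodal law~\cite{Dorokhov}. It holds at fixed $\gamma>0$, and also when $\gamma$ vanishes at any rate slower than $1/n$.

In between, for $n\gamma\to g<\infty$, one has
\begin{equation}
\frac{\dd\lambda_\infty}{\dd\xi}=2\,\overline{wy^2/\eta_y}=\frac{2(\cE-\cK)}{w}.
\label{eq:slope}
\end{equation}
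As $w\to\infty$ this tends to $2\overline{|y|}=8/\pi$, while $\xi\simeq|s|/2$. The slopes of $\lambda_\infty(s)$ therefore fill $(-4/\pi,4/\pi)$ for $\mu<1$. For $\mu=1$ they fill $(0,4/\pi)$, because $\lambda_\infty$ then stays bounded as $s\to-\infty$. By convexity and Eq.~(\ref{eq:TDL}), $\Phi(J)$ converges to the Legendre transform $\Phi_\infty(J)$ of $\lambda_\infty$ inside this interval and diverges outside its closure. The sharp bound on the current found in Ref.~\cite{Z14a} thus survives throughout the crossover and does not move. At the bound, the LD function jumps to infinity from the value
\begin{equation}
\Phi_\infty\!\left(\pm\frac4\pi\right)=g+2\,\overline{|y|\ln(1+\epsilon/|y|)}-\frac8\pi\ln(1\pm\mu),
\label{eq:edge}
\end{equation}
where the lower sign requires $\mu<1$. Dephasing adds exactly $g$. This has a simple reading, since $\ee^{-gt}$ is the probability that no $\sz$ jump occurs anywhere in the chain during the time $t$.

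{\em Conclusion.--} We have determined all current cumulants of the driven XX chain with dephasing at finite length, and its generating function in the TDL for any scaling of the dephasing rate. The ballistic result of Ref.~\cite{Z14a} and the SSEP formula are the two ends of one explicit family. Integrability was needed only near $s=0$, because the reality of the zeros carries the solution to all $s$. The proof of that reality uses only that the Hamiltonian is quadratic and conserves particles, so it should also be useful for disordered chains and in higher dimensions, where no Bethe ansatz is available.

\section*{Appendix}

\subsection{Hubbard form}

In terms of Jordan-Wigner fermions $c_x$ we have $H=2\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.})$. The space ${\cal B}$ of operators commuting with the particle number is invariant under $\cL_s$. It contains the identity, and the norm of the positive map $\ee^{t\cL_s}$ is $\|\ee^{t\cL_s}\mathbbm 1\|$. Hence $\lambda(s)$ is the largest real part of the spectrum on ${\cal B}$, and also the growth rate of $\tr\ee^{t\cL_s}\mathbbm 1$. On ${\cal B}$ the strings in $\sigma_n^\pm$ cancel, because they equal the parity up to a sign.

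Let $|\!\Downarrow\rangle$ have one down fermion on every site. The map
\begin{equation}
c_{x_1}^\dagger\cdots c_{x_k}^\dagger|0\rangle\langle0|c_{y_k}\cdots c_{y_1}\mapsto\prod_{i=1}^k f_{x_i\uparrow}^\dagger f_{y_i\downarrow}\,|\!\Downarrow\rangle
\end{equation}
is a unitary from ${\cal B}$ onto the $n$-particle space of the $f$ fermions. It is a particle-hole variant of the map in Ref.~\cite{MEP}. It turns $c_x^\dagger c_y\rho$, $\rho c_x^\dagger c_y$, $c_x^\dagger\rho c_x$ and $c_x\rho c_x^\dagger$ into the action of $f_{x\uparrow}^\dagger f_{y\uparrow}$, $f_{y\downarrow}f_{x\downarrow}^\dagger$, $f_{x\uparrow}^\dagger f_{x\downarrow}$ and $f_{x\downarrow}^\dagger f_{x\uparrow}$, respectively. Dephasing contributes $-2\gamma$ for each empty or doubly occupied site, and there are equally many sites of the two kinds. After the gauge change $f_x\to\ii^xf_x$ we obtain $2M-4\Gamma$.

The bulk of $M$ is invariant under ${\rm SL}(2,\mathbb C)$ spin rotations. Two pairs of traceless involutions with the same value $\tr\LL\LR\neq\pm2$ are simultaneously conjugate. The characteristic polynomial of $M$ therefore depends on the pair only through $\omega$, and by continuity this includes $\omega=0$.

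At $\omega=0$ we may thus take $\LL=\LR=\sz$. The Hermitian part of $M-2\Gamma$ is then
\begin{equation}
-2\gamma\sum_xn_{x\uparrow}n_{x\downarrow}-\Gamma\sum_{x=1,n}(1-n_{x\uparrow}+n_{x\downarrow})\le0 .
\end{equation}
An eigenvector of $M-2\Gamma$ whose eigenvalue has zero real part is annihilated by this operator. It is therefore an eigenvector of the hopping term, and it is annihilated by $f_{1\uparrow}^\dagger$ and $f_{1\downarrow}$. Repeated commutation with the hopping term extends the last property to every site, so the vector is the fully polarized state. A contraction semigroup has no Jordan blocks on the imaginary axis. Hence $0$ is a simple eigenvalue, and all others have negative real parts. It follows that $\lambda$ is a simple eigenvalue for small $\omega$, and that the $\ell_m$ are real-analytic in $\Gamma>0$ and $\gamma\ge0$.

\subsection{Zeros of the generating function}

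We prove Eq.~(\ref{eq:LY}). For a state $\rho$ of $k$ fermions in finitely many modes and a one-particle matrix $G$, put $Q_\rho(G)=\tr(\rho\wedge^k\!G)$. This is a linear combination of $k\times k$ minors of $G$. We call $\rho$ {\em stable} if $Q_\rho(G)\ne0$ whenever $G+G^\dagger>0$. An occupation basis state is stable, because $Q_\rho$ is then a principal minor. A quadratic number-conserving unitary preserves stability, because it only conjugates $G$ by a unitary matrix.

The dephasing channel $\rho\to(1-p)\rho+p\,\sz_x\rho\,\sz_x$, with $0\le p\le1$, also preserves stability. To see this, let $\rho$ be stable and $G+G^\dagger>0$. Multiply row $x$ of $G$ by $u$ and column $x$ by $1/u$, and call the resulting value of $Q_\rho$ by the name $F(u)$. A minor contains each row and each column at most once, so $uF(u)$ is a polynomial of degree at most two. For $|u|=1$ the operation is a unitary conjugation, and so $F(u)\ne0$. The admissible $G$ form a convex set containing the identity, for which $F\equiv1$. Hence $F$ has winding number zero on the unit circle, and $uF(u)$ has exactly one zero in the unit disc. This means that
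\begin{equation}
F(u)=C\,(1-\alpha/u)(1-\beta u),\qquad C\neq0,\quad|\alpha|<1,\quad|\beta|<1 .
\end{equation}
Then $F(1)/F(-1)=\frac{1-\alpha}{1+\alpha}\cdot\frac{1-\beta}{1+\beta}$ is a product of two numbers with positive real parts, and it cannot lie in $(-\infty,0]$. The new value of $Q_\rho(G)$, which is $(1-p)F(1)+pF(-1)$, is therefore nonzero.

Since $\lambda$ depends only on $\omega$, it suffices to treat $\mu=1$, where $\ee^s=1+\omega$ covers all $\omega>-1$. Start from a basis state and divide $[0,t]$ into steps of length $\delta$. In each step apply $\ee^{-\ii H\delta}$ and the dephasing channels with $p=\gamma\delta$. Then mix site $1$ with a fresh filled mode and site $n$ with a fresh empty mode, using beam splitters of transmission probability $4\Gamma\delta$. Let $N$ be the final number of particles in the modes added on the right. Tracing out one such mode with its weight $\ee^{s}$ per particle acts on the chain as $\rho\to\rho+2\Gamma\delta\,(2\ee^sc_n\rho c_n^\dagger-\{c_n^\dagger c_n,\rho\})+O(\delta^2)$, and the left end is analogous. By the Trotter formula, $\ave{\ee^{sN}}\to\ave{\ee^{sN_t}}$ as $\delta\to0$.

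The final state of the chain together with all added modes is stable. For $q\notin(-\infty,0]$ choose $G$ diagonal, equal to $q^{1/2}$ on the modes added on the right and to $q^{-1/2}$ on all others. Then $G+G^\dagger>0$ and $Q_\rho(G)=q^{-k/2}\ave{q^N}$. All zeros of the polynomial $\ave{q^N}$ thus lie in $(-\infty,0]$, which means that
\begin{equation}
\ave{(1+\omega)^N}=\prod_i(1+\omega\tau_i),\qquad0<\tau_i\le1 .
\end{equation}
So $t^{-1}\ln\ave{\ee^{sN}}$ has the form (\ref{eq:LY}), with a measure that puts weight $\tau_i/t$ at each $\tau_i$. Its mass is $\ave N/t\le4\Gamma$. The integrand in Eq.~(\ref{eq:LY}) is continuous on $[0,1]$. By weak compactness, $t^{-1}\ln\ave{\ee^{sN_t}}$ has the same form, with a measure $\nu_t$ of mass at most $4\Gamma$.

For small $\omega$ this function converges, as $t\to\infty$, to the simple leading eigenvalue. This fixes the moments of every limit point of $\nu_t$. Hence $\nu_t$ converges to a measure $\nu$ that is the same for all initial basis states. Summing over these states shows that the growth rate of $\tr\ee^{t\cL_s}\mathbbm 1$ is given by Eq.~(\ref{eq:LY}) for every $\omega>-1$.

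\subsection{Bethe ansatz}

We construct the leading eigenvector for small $\omega$ by the coordinate Bethe ansatz, following the scheme of Ref.~\cite{Li}. Completeness of the ansatz is not needed. In this subsection and the next we fix $n$, and take first $\Gamma$, then $\gamma>0$, and then $\omega$ sufficiently small. The restriction on $\Gamma$ and $\gamma$ is removed at the end.

Write $\tilde z=-1/z$. The change $z\to\tilde z$ preserves $E$, reverses the sign of $v$, and inverts $b$ and $X$. Let $h$ be the $n\times n$ matrix with nonzero entries $h_{x,x\pm1}=\pm1$ and $h_{11}=h_{nn}=\Gamma$. Its characteristic polynomial $p(E)$ satisfies
\begin{equation}
v\,p(E)=z^{n+1}(1-\Gamma/z)^2-\tilde z^{\,n+1}(1+\Gamma z)^2=(-z)^{-n-1}(1+\Gamma z)^2\,[X(z)-1].
\label{eq:p}
\end{equation}
So the $E_j^0$ are the eigenvalues of $h$, and $\sum_jE_j^0=2\Gamma$. They have positive real parts, because $h+h^\dagger\ge0$ and no eigenvector vanishes on site $1$. For small $\Gamma$ they are close to the distinct numbers $2\ii\cos\frac{\pi j}{n+1}$. The values $v_j^2=E_j^2+4$ are then distinct, nonzero and different from $\epsilon^2$, and the $z_j$ are close to the unit circle. For small $\gamma$, all scattering and reflection matrices below are therefore finite and invertible.

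An antisymmetric function $\Psi(x_1,\ldots,x_n)\in(\mathbb C^2)^{\otimes n}$ solves the eigenvalue problem of $M$, with eigenvalue $\sum_jE_j$, if
\begin{gather}
\sum_j[\Psi(\bm x+\bm e_j)-\Psi(\bm x-\bm e_j)]-2\gamma\sum_{i<j}\delta_{x_ix_j}\Psi(\bm x)=\sum_jE_j\,\Psi(\bm x),
\label{eq:bulk}\\
\Psi|_{x_j=0}=-\Gamma\Lambda_{{\rm L},j}\Psi|_{x_j=1},\qquad\Psi|_{x_j=n+1}=\Gamma\Lambda_{{\rm R},j}\Psi|_{x_j=n}.
\label{eq:bc}
\end{gather}
Here indices on matrices label the spins on which they act. For $x_1\le\cdots\le x_n$ we set $\Psi$ equal to $F=\sum_\zeta A(\zeta)\prod_i\zeta_i^{x_i}$. The sum runs over all orderings $\zeta$ of $z_1,\ldots,z_n$ in which any $z_j$ may be replaced by $\tilde z_j$.

Equation~(\ref{eq:bulk}) holds where all coordinates differ. Where three coincide, both sides vanish by antisymmetry. For a coinciding pair, with $\Pi$ the exchange of its two spins, antisymmetry and Eq.~(\ref{eq:bulk}) hold provided
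\begin{equation}
(1+\Pi)F(x,x)=0,\qquad\Pi\,[F(x-1,x)-F(x,x+1)]-2\gamma F(x,x)=F(x+1,x)-F(x,x-1).
\end{equation}
Put $u_i=v(\zeta_i)$ and
\begin{equation}
R(u)=u+2\gamma\Pi,\qquad S(u)=\frac{R(u)}{u+2\gamma},\qquad K_{\rm L,R}(u)=\frac{\epsilon+u\Lambda_{\rm L,R}}{\epsilon+u}.
\end{equation}
Since $\Lambda^2=1$, we have $(1-\Gamma\Lambda/z)^{-1}(1+\Gamma\Lambda z)=b(z)K(v)$. Inserting the plane waves, we find that the pair conditions and Eq.~(\ref{eq:bc}) are satisfied if
\begin{align}
A(\ldots,\zeta_{i+1},\zeta_i,\ldots)&=-\Pi_{i,i+1}S_{i,i+1}(u_{i+1}-u_i)\,A(\ldots,\zeta_i,\zeta_{i+1},\ldots),
\label{eq:ex}\\
A(\tilde\zeta_1,\ldots)&=-b(\zeta_1)K_{{\rm L},1}(u_1)\,A(\zeta_1,\ldots),
\label{eq:left}\\
A(\ldots,\zeta_n)&=(-1)^n\zeta_n^{-2n-2}\,b(\zeta_n)K_{{\rm R},n}(u_n)\,A(\ldots,\tilde\zeta_n).
\label{eq:right}
\end{align}
We have $S(u)S(-u)=1$ and $K(u)K(-u)=1$. Moreover, $R$ obeys the Yang-Baxter equation and $\epsilon+u\Lambda$ obeys the reflection equation~\cite{Sklyanin}. Equations~(\ref{eq:ex}) and (\ref{eq:left}) therefore define all amplitudes consistently from $A=A(z_1,\ldots,z_n)$. Equation~(\ref{eq:right}) is the same condition for $\zeta_n$ and for $\tilde\zeta_n$. Carrying $\zeta_n$ to the left end and back turns it into $Z(\zeta)A(\zeta)=X(\zeta_n)A(\zeta)$, where
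\begin{equation}
Z(\zeta)=K_{{\rm R},n}(u_n)\,S_{n,n-1}(u_n+u_{n-1})\cdots S_{n1}(u_n+u_1)\,K_{{\rm L},n}(u_n)\,S_{n1}(u_n-u_1)\cdots S_{n,n-1}(u_n-u_{n-1}).
\end{equation}

Now introduce the transfer matrix of the inhomogeneous open XXX chain,
\begin{equation}
T(u)=\tr_0\Big\{[\epsilon+(u+2\gamma)\Lambda_{{\rm R},0}]\,R_{0n}(u+u_n)\cdots R_{01}(u+u_1)\,[\epsilon+u\Lambda_{{\rm L},0}]\,R_{01}(u-u_1)\cdots R_{0n}(u-u_n)\Big\}.
\end{equation}
We use two published facts about it: $[T(u),T(u')]=0$~\cite{Sklyanin}, and the crossing symmetry $T(-u-2\gamma)=T(u)$~\cite{Cao}. By the Yang-Baxter and reflection equations, the matrices in Eqs.~(\ref{eq:ex}) and (\ref{eq:left}) intertwine the transfer matrices of the different $\zeta$. Directly from the definition,
\begin{equation}
T(u)=(2+4\omega)u^{2n+2}+\cdots,\qquad T(0)=a(\gamma),\qquad T(u_n)=a(u_n+\gamma)\,Z(\zeta).
\label{eq:Tval}
\end{equation}
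The second relation follows from $R(u)R(-u)=4\gamma^2-u^2$. The third follows from $R(0)=2\gamma\Pi$ and
$\tr_0\{[\epsilon+(u+2\gamma)\Lambda_{{\rm R},0}]R_{0n}(2u)\Pi_{0n}\}=2(u+2\gamma)(\epsilon+u\Lambda_{{\rm R},n})$.
All conditions (\ref{eq:right}) thus reduce to
\begin{equation}
Z_jA=X(z_j)A,\qquad Z_j=T(v_j)/a(v_j+\gamma),\qquad j=1,\ldots,n,
\end{equation}
where $T$ is taken in the ordering $(z_1,\ldots,z_n)$.

To solve these equations we choose the representatives
\begin{equation}
\LL=\sz,\qquad\LR=\begin{pmatrix}1+2\omega&1\\-4\omega(1+\omega)&-1-2\omega\end{pmatrix}.
\end{equation}
Each $Z_j$ is conjugate to some $Z(\zeta)$ through the matrices in Eq.~(\ref{eq:ex}). It is therefore analytic at $\gamma=0$, where it equals $K_{{\rm R},j}(v_j)K_{{\rm L},j}(v_j)$. At $\gamma=\omega=0$ this one-spin matrix has the eigenvalues $1$ and $(\epsilon-v_j)^2/(\epsilon+v_j)^2\ne1$. Take for each of the commuting $Z_j$ the spectral projection onto the eigenvalues near $1$. The product of these projections is analytic in the parameters and has rank one. Its range gives a common eigenvector $A$ of all $T(u)$, with $Z_jA=\theta_jA$.

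At $\omega=0$ this vector is $|\!\uparrow\cdots\uparrow\rangle$, and $\theta_j=1$ identically in the roots. The zeros $z_j^0$ of $X-1$ are simple, so the implicit function theorem solves $X(z_j)=\theta_j$ by analytic functions $z_j(\omega)$. At $\omega=0$ the resulting $\Psi$ is the Slater determinant of the $n$ eigenvectors $z_j^x-b(z_j)\tilde z_j^{\,x}$ of $h$. Hence $\Psi\ne0$ for small $\omega$. Thus $-4\Gamma+2\sum_jE_j$ is an eigenvalue of $\cL_s$ that vanishes at $\omega=0$, and so it equals $\lambda$.

Let $\ts(v)$ be the eigenvalue of $T(v-\gamma)$ on $A$. We have shown that it is an even polynomial with leading term $(2+4\omega)v^{2n+2}$, and that
\begin{equation}
\ts(\gamma)=a(\gamma),\qquad\ts(\gamma\pm v_j)=X(z_j)^{\pm1}\,a(\gamma\pm v_j).
\label{eq:tval}
\end{equation}

\subsection{Baxter equation}

We now derive Eqs.~(\ref{eq:bax}) and (\ref{eq:bethe}). Solving functional Bethe equations order by order in the counting field is a technique known from exclusion processes~\cite{PM}.

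At large $v$ we have $a(v)=v^{2n+2}\{1+[2\epsilon+(2n-1)\gamma]/v+\cdots\}$, and therefore
\begin{equation}
a(v)(v-\gamma)^{2k-1}-a(-v)(v+\gamma)^{2k-1}=4D_k\,v^{2n+2k}+O(v^{2n+2k-2}).
\end{equation}
The left side of Eq.~(\ref{eq:bax}) is even in $v$. At order $\omega^m$, its terms that do not contain $\varphi_m$ have degree at most $2n+2m$, and the $\omega^m$ coefficient of $W$ affects only the remainder $O(v^{2n})$. This gives the triangular system described in the main text. Assume that $\epsilon/\gamma$ is not an integer, so that no $D_k$ vanishes. With the roots $z_j(\omega)$ constructed above, Eq.~(\ref{eq:bax}) then has a unique solution $\varphi$.

Call the left side of Eq.~(\ref{eq:bax}) $\hat\ts(v)$. At each order it is a polynomial, since an even function cannot have a simple pole at $v=0$. Because $a(-\gamma)=a(-\gamma\mp v_j)=0$, it satisfies
\begin{equation}
\hat\ts(\gamma)=a(\gamma),\qquad\hat\ts(\gamma\pm v_j)=\ee^{\pm\varphi(v_j)}\,a(\gamma\pm v_j).
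\label{eq:that}
\end{equation}
We claim that $\hat\ts=\ts$. The difference is even and has degree at most $2n$. At order $\omega^0$ it vanishes at the $n+1$ points $\gamma$ and $\gamma+v_j$, whose squares are distinct, so it is zero at that order. Suppose that its first nonzero term is $\omega^m\Delta(v)$. By Eqs.~(\ref{eq:tval}) and (\ref{eq:that}), the product of the values at $\gamma+v_j$ and $\gamma-v_j$ is the same for $\ts$ and for $\hat\ts$. Hence, with $a$ and $v_j$ taken at $\omega=0$,
\begin{equation}
\Delta(\gamma)=0,\qquad\frac{\Delta(\gamma+v_j)}{a(\gamma+v_j)}+\frac{\Delta(\gamma-v_j)}{a(\gamma-v_j)}=0 .
\end{equation}
These are $n+1$ linear equations for the $n+1$ coefficients of $\Delta$. As $\gamma\to0$ we have $a(\gamma\pm v_j)\simeq\pm2\gamma(\epsilon\pm v_j)^2W'(v_j)$. After rescaling, the system therefore tends to $\Delta(0)=\Delta(v_1)=\cdots=\Delta(v_n)=0$, which is nonsingular. So $\Delta=0$ for small $\gamma$, independently of $m$, and the claim follows. Comparison of Eqs.~(\ref{eq:tval}) and (\ref{eq:that}) gives Eq.~(\ref{eq:bethe}). Conversely, the roots through order $m-1$ fix $\varphi_m$, which in turn fixes the roots at order $m$.

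The power sums of the $E_j$ can be written directly in terms of $\varphi$. We truncate $\varphi$ at any order and apply the argument principle to $X-\ee^\varphi$ on small circles around the zeros of $X-1$. The zeros at $\pm\ii$ do not move, because $\varphi(0)=0$, and the others stay in pairs $z_j,\tilde z_j$. At each order in $\omega$ the integrand is rational, with poles only at these zeros and at $0$ and $\infty$. Moving the contour gives
\begin{equation}
2\sum_j\left[E_j^l-(E_j^0)^l\right]=\Big(\Res_{z=0}+\Res_{z=\infty}\Big)\ l\,E^{l-1}\,\frac vz\,\ln\frac{X(z)-\ee^{\varphi(v)}}{X(z)-1}.
\label{eq:res}
\end{equation}
By induction, the coefficients of $W$, $\varphi$ and $\lambda$ produced by the recursion are rational in $\Gamma$ and $\gamma$. Those of $\lambda$ agree with the true, real-analytic $\ell_m$ on an open set of parameters. They therefore agree for all $\Gamma>0$ and $\gamma\ge0$.

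\subsection{Cumulants of order below the length}

We have $X=O(z^{2n})$ as $z\to0$ and $1/X=O(z^{-2n})$ as $z\to\infty$. The $\omega^m$ coefficient of the logarithm in Eq.~(\ref{eq:res}) is thus $\varphi_m(v)+O(z^{2n-2m+1})$ at zero and $O(z^{2m-1-2n})$ at infinity. For $l+2m\le2n$ only $\varphi_m$ contributes to the residues, and the $\omega^m$ coefficient of Eq.~(\ref{eq:res}) equals
\begin{equation}
\frac l{2\pi}\int_{-\pi}^\pi(2\ii\sin k)^{l-1}\,2\cos k\;\varphi_m(2\cos k)\,\dd k .
\end{equation}
For $l=1$ this is the formula for $\ell_m$ in Eq.~(\ref{eq:lm}), valid for $m<n$.

For even $l$ the integral vanishes. Since $v_j^2=E_j^2+4$, the sums $\sum_jv_j^{2i}$ with $i\le n-k$ receive no correction at order $\omega^k$. Let $W_0$ denote $W$ at $\omega=0$. For $k\ge1$ the $\omega^k$ coefficient of $W/W_0$ is then $O(v^{-2(n-k+1)})$. At order $\omega^m$ of Eq.~(\ref{eq:bax}) it multiplies a polynomial of degree at most $2(m-k)$, so for $m<n$ it affects only the remainder. Finally, $W_0=(-1)^np(E)p(-E)$. By Eq.~(\ref{eq:p}) this equals the function in Eq.~(\ref{eq:lm}) up to a factor $1+O(v^{-2n})$, which again affects only the remainder. This proves Eq.~(\ref{eq:lm}).

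The first two polynomials are
\begin{equation}
\varphi_1=\frac v{D_1},\qquad\varphi_2=-\frac{v^3}{4D_1^2D_2}+\frac{\beta_3-2D_2\beta_2}{8D_1^3D_2}\,v,
\end{equation}
where $\beta_k$ is the constant term of $(v-\gamma)^ka(v)/v^{2n+2}$ at large $v$. From $W=v^{2n}[1-2(n+1+\Gamma^2)/v^2+\cdots]$ one finds
\begin{equation}
\beta_3-2D_2\beta_2=4\gamma(n+1+\Gamma^2)+\tfrac13\left[2(\epsilon-\gamma)^3+(2n-1)\gamma^3-(2D_1-\gamma)^3\right].
\end{equation}
Together with $\overline{y^2}=2$ and $\overline{y^4}=6$, this gives Eq.~(\ref{eq:l12}).

\subsection{Thermodynamic limit}

We first treat a fixed order $m$, with $n\ge2m$. Dividing Eq.~(\ref{eq:bax}) by $\sqrt{a(v)a(-v)}=v^{2n+2}[1+O(v^{-2})]$ gives
\begin{equation}
\ee^{\psi(v)+\varphi(v-\gamma)}+\ee^{-\psi(v)-\varphi(v+\gamma)}=2+4\omega+O(v^{-2}),\qquad\psi(v)=\frac12\ln\frac{a(v)}{a(-v)} .
\label{eq:norm}
\end{equation}
We insert Eq.~(\ref{eq:lm}) and use $\dd\ln z/\dd v=\overline{(v-y)^{-1}}$. With $B(v)=z^2(1-\Gamma^2/z^2)^2/v^2$, which does not depend on $n$ or $\gamma$, we get
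\begin{equation}
\psi(v)=\artanh\frac\gamma v+2\artanh\frac{\epsilon-\gamma}v+n\int_{-\gamma}^\gamma\overline{(v+u-y)^{-1}}\,\dd u+\frac12\ln\frac{B(v+\gamma)}{B(v-\gamma)} .
\end{equation}
Put $D=\epsilon+g$ and $v=Dx$. The ratios $\epsilon/D$, $g/D$ and $1/D$ are at most $1$, and the shift in $x$ is $\gamma/D\le1/n$. Every coefficient of $\psi$ in powers of $1/x$ is therefore bounded uniformly in $n$ and $\gamma$. It differs by $O(1/n)$ from the corresponding coefficient of
\begin{equation}
\psi_\infty(v)=\int\frac{\kappa(\dd y)}{v-y},\qquad\text{where}\quad\int f\,\dd\kappa=\int_{-\epsilon}^\epsilon f(y)\,\dd y+2g\,\overline{f(y)} .
\end{equation}
In the variable $x$ the triangular system has the diagonal entries $4(1-k\gamma/D)\ge2$. By induction, the coefficients of $\varphi_m(Dx)$ are bounded, and they differ by $O(1/n)$ from those of the unique formal solution of
\begin{equation}
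\cosh[\psi_\infty(v)+\varphi(v)]=1+2\omega+O(v^{-2}).
\label{eq:cl}
\end{equation}
Since $\varphi_m$ is odd and $D\ge2$, the same estimate holds for $D\ell_m=D\,\overline{y\varphi_m(y)}$.

The solution of Eq.~(\ref{eq:cl}) is
\begin{equation}
\varphi(v)=\int\frac{\kappa(\dd y)}{v-y}\left(\frac{\eta_v}{\eta_y}-1\right),\qquad2\xi=w\int\frac{\kappa(\dd y)}{\eta_y},\qquad\omega=\sinh^2\xi .
\label{eq:sol}
\end{equation}
To check this, note first that $\omega=D^2w^2+\cdots$ is an invertible series in $w^2$. The $w^{2m}$ coefficient of $\varphi$ is a polynomial of degree at most $2m-1$, and it is odd because $\kappa$ is even. At each order in $w^2$,
\begin{equation}
(\psi_\infty+\varphi)^2=(1+w^2v^2)\left[\int\frac{\kappa(\dd y)}{\eta_y\,(v-y)}\right]^2=4\xi^2+O(v^{-2}).
\end{equation}
Since $\cosh$ is a power series in the square of its argument and $\cosh2\xi=1+2\omega$, Eq.~(\ref{eq:cl}) follows.

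The middle relation in Eq.~(\ref{eq:sol}) is Eq.~(\ref{eq:xi}). Differentiating with respect to $w$ gives
\begin{equation}
2\frac{\dd\xi}{\dd w}=\int\frac{\kappa(\dd y)}{\eta_y^3},\qquad\partial_w\varphi=\frac w{\eta_v}\int\frac{(v+y)\,\kappa(\dd y)}{\eta_y^3}=\frac{2wv}{\eta_v}\,\frac{\dd\xi}{\dd w}.
\label{eq:der}
\end{equation}
Hence $\overline{y\varphi(y)}$ obeys Eq.~(\ref{eq:slope}), whose right side is $2\cE'$, the prime denoting $\dd/\dd w$. From $w\cE'=\cE-\cK$ and direct differentiation,
\begin{equation}
(2\cK\cE-\cK^2)'=2\cE'\,(w\cK)',\qquad\left[\ln(\epsilon\eta_y+|y|\eta_\epsilon)\right]'=\frac{\epsilon|y|w}{\eta_y\eta_\epsilon}.
\end{equation}
Integration from $w=0$ now shows that $\overline{y\varphi(y)}$ is the Taylor series of Eq.~(\ref{eq:linf}). This proves the statement about the cumulants.

It remains to pass to all real $s$. By Eq.~(\ref{eq:der}), $\dd\xi/\dd w>0$ for real $w$, and for imaginary $w$ with $|w|<1/\epsilon$ (recall that $\epsilon\ge2$). In the first case $\xi$ is unbounded. In the second, $|\xi|\ge\arcsin(\epsilon|w|)$, so $|\xi|$ takes every value below $\pi/2$. Thus $w^2$ and $\lambda_\infty$ are real-analytic functions of $\omega\in(-1,\infty)$ and $g\ge0$. In the variable $Dw$, the functions $\xi$ and $D\lambda_\infty$ are also analytic in $1/D$ at $1/D=0$, where $\xi=Dw$ and $D\lambda_\infty=2\xi^2$. So $D\lambda_\infty$ and its Taylor coefficients depend continuously on $g\in[0,\infty]$, the function itself locally uniformly in $\omega$.

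Suppose that Eq.~(\ref{eq:TDL}) fails along a sequence of lengths $n\to\infty$ and rates $\gamma_n$. The measures $D\nu$ have mass $2D/D_1\le4$. Along a subsequence, $n\gamma_n\to g\in[0,\infty]$ and $D\nu$ converges weakly. By Eq.~(\ref{eq:LY}), $D\lambda$ then converges locally uniformly on $\mathbb C\setminus(-\infty,-1]$ to an analytic function. By the estimate on $D\ell_m$, this function has the same Taylor series as $D\lambda_\infty$ at the limiting $g$. The two coincide on $(-1,\infty)$ by analyticity. This contradicts the assumption and proves Eq.~(\ref{eq:TDL}).

For Eq.~(\ref{eq:edge}) we need the limit of $4|s|/\pi-\lambda_\infty$ as $s\to\pm\infty$. There $w\to\infty$ and $|s|=2\xi-2\ln(1\pm\mu)+o(1)$. In $8\xi/\pi-\lambda_\infty$, the part proportional to $g$ is
\begin{equation}
g\left[1+\cK^2-2\cK\,(\cE-4w/\pi)\right].
\end{equation}
It tends to $g$, because $\cK\to0$ and $0\le\cE-4w/\pi\le1$. The remaining part tends to $2\,\overline{|y|\ln(1+\epsilon/|y|)}$, because $\arsinh(\epsilon w)=\ln(2\epsilon w)+o(1)$ and $\epsilon\eta_y+|y|\eta_\epsilon\simeq2\epsilon|y|w$.

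\end{document}
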